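\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{pf}{\par\noindent{\em Proof}.}{\hfill$\square$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{\bf Finite dimensional motives and the Conjectures of Grothendieck and Voevodsky}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over $\C$. We write $A^i(X)$ and $A_i(X)$ for its Chow groups with rational coefficients, $H^*(X)$ for its Betti cohomology, and $M(X)$ for its contravariant Chow motive. A cycle $\alpha\in A^i(X)$ is {\it smash nilpotent} if the exterior power $\alpha^{\times N}$ is zero in $A^{iN}(X^N)$ for some $N$. Voevodsky \cite{Voe} conjectured that every numerically trivial cycle is smash nilpotent.

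Guletski\u\i\ and Pedrini \cite{GP} studied the relations between the Conjectures of Beilinson and Murre and the finite dimensionality of motives in the sense of Kimura \cite{Ki}. Voevodsky's Conjecture lies between the two. It follows from the Conjectures of Beilinson and Murre together with Grothendieck's Standard Conjectures, and it implies both the Standard Conjectures and the finite dimensionality of all motives, see \cite{An}, Ch.~11 and 12. The basic question is whether one can go in the other direction. The Standard Conjectures only assert that certain cohomology classes are algebraic. Can they force a cycle to vanish modulo rational equivalence?

Smash nilpotence is known for algebraically trivial cycles \cite{Voe}, \cite{V1}, for skew cycles on abelian varieties and hence for abelian threefolds \cite{KS}, and for numerically trivial $1$-cycles on varieties dominated by products of curves \cite{Se}. To our knowledge it is open for a very general abelian fourfold and for a quintic threefold, and it was not known to follow in these cases from the Hodge Conjecture.

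In this paper we prove that {\it the Standard Conjecture of Lefschetz type, and therefore the Hodge Conjecture, implies the following statements.}
\begin{enumerate}
\item[(a)] In a family of varieties with finite dimensional motives, smash nilpotence spreads from one fibre, smooth or singular, to all smooth fibres (Theorem \ref{spread}).
\item[(b)] Voevodsky's Conjecture holds for all powers of a very general abelian variety, for all powers of a very general curve, and for a very general hypersurface of any dimension and degree (Theorem \ref{general}).
\item[(c)] On every abelian variety, all cycles of positive degree in Beauville's decomposition are smash nilpotent. On every smooth hypersurface, so are all numerically trivial cycles below the middle dimension (Theorem \ref{positive}).
\end{enumerate}
These results are conditional. The Lefschetz conjecture is known for the varieties in (b) and (c), but we need it for auxiliary varieties, for which it is open.

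The closest earlier work is that of Voisin \cite{V2}, who used the same hypothesis to deduce the generalized Bloch Conjecture for general complete intersections from the generalized Hodge Conjecture. Her method controls cycles on the fibre square of a family of hyperplane sections. Smash nilpotence concerns high fibre powers, where this control is lost. We therefore let the $N$ factors vary independently, so that her method applies again, and we construct a cycle on the resulting family which satisfies Kimura's relation when the $N$ parameters coincide. The relation comes from the fact that a vector bundle of rank $r$ on a curve has no quotient isomorphic to $\C_x^{\oplus(r+1)}$. L.~Lafforgue's theorem \cite{Laf} is what allows us to bring this fact to bear on an arbitrary family. The plan of approaching nilpotence questions by degeneration goes back to Ayoub \cite{Ay}.

Section \ref{conj} collects the conjectures and the standard facts that we use. Section \ref{hecke} contains two unconditional results on Hecke correspondences. In Section \ref{powers} we turn them into algebraic cycles. Statement (a) is proved in Section \ref{families}, and (b) and (c) in Section \ref{examples}.

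\section{The Conjectures of Grothendieck and Voevodsky}
\label{conj}

\begin{conjecture}[Voevodsky]
\label{voev}
Every numerically trivial cycle on $X$ is smash nilpotent.
\end{conjecture}

We denote by (B) the Standard Conjecture of Lefschetz type for all smooth projective complex varieties: the inverses of the hard Lefschetz isomorphisms are algebraic. Both statements are invariant under isomorphisms of the ground field, as one sees using \'etale cohomology.

Let $e^+$ and $e^-$ be the projectors of $H^*(X)$ onto its even and odd parts. In $\Q[S_N]$ put
$$
a_N^+=\frac1{N!}\sum_w\sgn(w)\,w,\qquad a_N^-=\frac1{N!}\sum_w w .
$$
A Chow motive $M$ is {\it finite dimensional of parity} $\epsilon\in\{+,-\}$ if $a_N^\epsilon$ is zero on $M^{\otimes N}$ for some $N$. It is {\it finite dimensional} if it is a sum $M^+\oplus M^-$ of such motives; the two projectors then have classes $e^+$ and $e^-$. A morphism $f$ is smash nilpotent if $f^{\otimes N}=0$ for some $N$. We use the following facts.

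\smallskip
1) Smash nilpotent morphisms form a tensor ideal. In particular, smash nilpotent cycles are stable under sums, exterior products and correspondences \cite{An}, \cite{Voe}.

2) Abelian varieties have finite dimensional motives, and finite dimensionality is stable under tensor products. A homologically trivial endomorphism of a finite dimensional motive is nilpotent. A morphism between finite dimensional motives of opposite parities is smash nilpotent \cite{Ki}.

3) If (B) holds, then $e^\pm$ are algebraic, homological and numerical equivalence agree, and homological motives form a semisimple abelian category \cite{Kl}, \cite{Ja}. Hence an algebraic class in the image of an algebraic correspondence $H^*(T)\to H^*(X)$ is the image of an algebraic class.

4) In a smooth projective family over a smooth connected base, a cycle which is zero on the generic fibre is zero on every fibre. Over a curve, a cycle which is zero on uncountably many fibres is zero on the generic fibre. See \cite{Fu}, 20.3, and \cite{V3}, Ch.~3.

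\begin{lemma}
\label{young}
Let $f:M\to M'$ be a morphism with $M$ finite dimensional of parity $-\epsilon$. If $a_N^\epsilon\circ f^{\otimes N}=0$ for some $N$, then $f$ is smash nilpotent.
\end{lemma}

\begin{pf}
The elements of $\Q[S_k]$ which kill $f^{\otimes k}$ form a two-sided ideal. For large $k$ it contains $a_N^\epsilon$ and $a_{N'}^{-\epsilon}$, with $N$ and $N'$ fixed. These generate the unit ideal, because a large Young diagram has a long row or a long column.
\end{pf}

If $Y$ and $Z$ are smooth varieties, projective over a base $S$, we call the elements of $A_*(Y\times_SZ)$ {\it correspondences over} $S$. They are composed by refined intersection \cite{CH}. The Borel--Moore homology of $Y\times_SZ$ is the space of morphisms, of all degrees, between the derived direct images on $S$ of the two constant sheaves. This identification respects composition, see \cite{CG}, 8.6.

\section{Hecke correspondences}
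\label{hecke}

Let $C$ be a smooth projective connected curve of genus $g$, let $\Sigma\subset C$ be finite and nonempty, and put $U=C-\Sigma$. Fix $r\ge1$. Let $\Bun_n$ be the stack of rank $r$ bundles on $C$ trivialized along $n\Sigma$. An open substack defined by bounds on the degree and the slopes is a smooth quasi-projective scheme once $n$ is large.

Let $\Hk_N$ classify chains $E_0\subset\dots\subset E_N$ in $\Bun_n$ such that $E_i/E_{i-1}$ has length one and is supported at a point $t_i\in U$. Write $p=E_0$, $p'=E_N$ and $t=(t_1,\dots,t_N)$. Both $(t,p)$ and $(t,p')$ are iterated projective bundles over $U^N\times\Bun_n$. Forgetting the intermediate terms gives a map $\Hk_N\to\Mod_N$, where $\Mod_N$ classifies inclusions $E_0\subset E_N$ whose cokernel has length $N$ and is supported in $U$. Locally in the smooth topology this map is the Grothendieck--Springer resolution of $\mathfrak{gl}_N$, the matrix being the action of a local coordinate on $H^0(E_N/E_0)$, see \cite{La1}. In particular it is small, and generically an $S_N$-torsor.

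By a {\it constituent} of a constructible complex we mean a simple subquotient of one of its perverse cohomology sheaves. We identify $\C$ with $\overline\Q_\ell$ as a field of coefficients.

\begin{proposition}
\label{laff}
Let $\pi:Y\to U$ be smooth and projective, let $\VV$ be an irreducible summand of rank $r$ of $R^j\pi_*\C$, and let $N\ge1$. Then there exist
\begin{itemize}
\item quasi-projective open subschemes $B,B'$ of some $\Bun_n$ such that $p(p'^{-1}B')\subset B$,
\item smooth quasi-projective varieties $S$ and $F$, and a projective morphism $F\to S\times B$,
\item a simple perverse sheaf $P'$ on $S\times B'$,
\end{itemize}
such that a shift of $\VV^{\boxtimes N}\boxtimes P'$ is a direct summand of the derived direct image of $\C$ under
$$
\mathcal Z=F\times_Bp'^{-1}(B')\longrightarrow U^N\times S\times B' .
$$
\end{proposition}

\begin{pf}
We adapt the argument with trace functions in \cite{FGV}, Appendix A.

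{\it Step 1: the kernels.} Let $\mathcal L_d$ be Laumon's sheaf on $\Mod_d$, that is, the $S_d$-invariant part of the direct image of $t^*(\VV^\vee)^{\boxtimes d}$ from $\Hk_d$. Put $\mathcal K_d=R(p,p')_!\mathcal L_d$ on $\Bun_1\times\Bun_1$. We only use its pullbacks to products of schemes open in $\Bun_n$.

Put $\kappa=r^2(2g-2+|\Sigma|)$, and fix $d>|\kappa|$ with $r\mid d+N$. Let $S\subset\Bun_n$ consist of the bundles of degree in $[0,r)$ whose consecutive Harder--Narasimhan slopes differ by at most $2g+|\Sigma|$. Let $B'$ be a bounded open set containing all bundles in which a member of $S$ embeds with colength $d+N$. Let $B$ be a bounded open set containing $p(p'^{-1}B')$. Take $n$ so large that all three are quasi-projective schemes. We claim:
\begin{quote}
$(*)$ for some constituent $P'$ of $\mathcal K_{d+N}$ on $S\times B'$, the perverse sheaf $\VV^{\boxtimes N}[N]\boxtimes P'$ is a constituent of $R(t,p')_*p^*\mathcal K_d$.
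\end{quote}
Here $\Hk_N$ acts on the second variable.

By \cite{BBD}, 6.1, these finitely many complexes can be reduced to $\overline\F_q$, for a suitable $q$, compatibly with the operations involved and with constituents. So it is enough to prove $(*)$ over $\overline\F_q$. The reduction of $\VV$ is irreducible and tame. A power of Frobenius fixes its isomorphism class, since it is a summand of $R^j\pi_*\overline\Q_\ell$. After enlarging $q$, it therefore descends to a sheaf over $\F_q$ with determinant of finite order, which is pure of weight $0$ by \cite{Laf}.

{\it Step 2: an identity of operators.} On functions on $\Bun_1(\F_q)$ consider
$$
(T_x\phi)(E)=\sum_{E/E_0\simeq\F_q(x)}\phi(E_0),\qquad
(K_d\phi)(E)=\sum_{E_0\subset E}\tr(\mathcal L_d)(E_0\subset E)\,\phi(E_0),
$$
where $x\in U(\F_q)$ and $\tr$ is the trace of Frobenius. The integral kernel of $K_d$ is the trace function of $\mathcal K_d$. Suppose that a character of the Hecke algebra away from $\Sigma$ corresponds to a Weil sheaf $\sigma$ of rank $r$, normalized so that $T_x$ has eigenvalue $\tr(\sigma_x)$. Then the eigenvalue of $K_d$ is the coefficient of $z^d$ in
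$$
L(U,\VV^\vee\otimes\sigma,z)=
\frac{\det(1-z\,\mathrm{Fr}\mid H^1_c(\overline U,\VV^\vee\otimes\sigma))}
{\det(1-z\,\mathrm{Fr}\mid H^2_c(\overline U,\VV^\vee\otimes\sigma))} .
$$
This is the Cauchy identity at each point of $U$, see \cite{La1} and \cite{FGV}, Appendix A.

By the spectral decomposition \cite{MW}, the Hecke characters in the spectrum of $L^2(\Bun_1(\F_q))$ are induced from twists of cuspidal representations of Levi subgroups which have depth zero along $\Sigma$. By \cite{Laf}, VI.9 and VII.5, such cuspidal representations of general linear groups correspond bijectively to irreducible tame Weil sheaves on $U$. So each of these characters has a semisimple tame parameter $\sigma$.

If $\sigma$ is not geometrically isomorphic to $\VV$, then $H^2_c=0$. The $L$-function is then a polynomial of degree $\kappa$, by the Grothendieck--Ogg--Shafarevich formula. Otherwise $\sigma=\VV\otimes c^{\deg}$ for a constant $c$, and the $L$-function is $P(cz)/(1-cqz)$, with
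$$
P(z)=\det(1-z\,\mathrm{Fr}\mid H^1_c(\overline U,\VV^\vee\otimes\VV))
$$
of degree $\kappa+1$. For $d'>|\kappa|$ the coefficient of $z^{d'}$ is $(cq)^{d'}P(1/q)$. It is nonzero, because $H^1_c$ has weights at most $1$. In both cases we get
$$
T_xK_{d'}=q^{-1}\tr(\VV_x)\,K_{d'+1}\qquad(d'>|\kappa|).
$$
So this holds on $L^2(\Bun_1(\F_q))$, and likewise over every finite extension of $\F_q$. Trace functions determine classes in the Grothendieck group (\cite{La2}, 1.1.2). Hence, on $U^N\times S\times B'$ over $\F_q$,
\begin{equation}
\label{K0}
[R(t,p')_*p^*\mathcal K_d]=[\VV^{\boxtimes N}\boxtimes\mathcal K_{d+N}(N)] .
\end{equation}

{\it Step 3: nonvanishing.} By \cite{Laf} there is a nonzero cuspidal eigenfunction $\phi$ on $\Bun_1(\F_q)$ whose parameter is a twist of $\VV$. It is an eigenfunction for twisting by a divisor of degree one on $U$. So, for some $\delta\in[0,r)$, it is nonzero in every degree congruent to $\delta$ modulo $r$. By cuspidality its support in degree $\delta$ lies in the image of $S$. By Step 2, $K_{d+N}\phi$ is a nonzero multiple of $\phi$. Evaluating in degree $\delta+d+N$, we see that the trace function of $\mathcal K_{d+N}$ is nonzero on $S\times B'$.

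Since $\VV$ is geometrically irreducible, exterior product with $\VV^{\boxtimes N}[N]$ takes distinct simple perverse sheaves to distinct simple ones. Thus (\ref{K0}) implies $(*)$.

{\it Step 4.} We return to $\C$. The system $\VV^\vee$ is a shifted summand of $R\pi_*\C$. So $\mathcal K_d$ on $S\times B$ is a shifted summand of $R\rho_!\C$ for some morphism of varieties $\rho$. Stratify the source of $\rho$, compactify the strata and resolve their singularities. By induction on the dimension, every constituent of $R\rho_!\C$ is a constituent of the direct image of $\C$ under some projective map $F\to S\times B$ with $F$ smooth. By the decomposition theorem \cite{BBD} it is a shifted summand of that direct image.

By $(*)$, the sheaf $\VV^{\boxtimes N}[N]\boxtimes P'$ is a constituent of $R(t,p')_*p^*P_0$ for some constituent $P_0$ of $\mathcal K_d$. Take the variety $F$ attached to $P_0$. Then $\mathcal Z$ is smooth, because $p$ is smooth. The decomposition theorem for $\mathcal Z$ finishes the proof.
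\end{pf}

We call $s\in U^N$ {\it diagonal} if $s=(u,\dots,u)$.

\begin{lemma}
\label{springer}
Assume $N>r$. Let $\Lambda$ be a smooth variety mapping to $\Bun_n$. Let $\widetilde Q\to Q$ be the pullback of $\Hk_N\to\Mod_N$ to $\Lambda$, formed using $p'$. Let $R$ be a quasi-projective $Q$-scheme such that $Z=R\times_Q\widetilde Q$ is smooth. Then $S_N$ acts on $Z$ by correspondences $\Gamma_w$ over $R$, with the following properties.

(i) $\Gamma_w$ is supported on the pairs $(z,z')$ with $t(z')=w\,t(z)$.

(ii) Let $R_0\subset R$ be a closed subscheme lying over the divisor $Nu$, and let $T$ be any variety. Then $\sum_w\sgn(w)\Gamma_w$ kills the Chow groups and the Borel--Moore homology of $T\times(R_0\times_RZ)$.
\end{lemma}

\begin{pf}
The variety $\widetilde Q$ is smooth over $U^N$. Let $G_w\subset\widetilde Q\times_Q\widetilde Q$ be the closure of the graph of the deck transformation $w$. By smallness, top dimensional cycles on $\widetilde Q\times_Q\widetilde Q$ are determined over the generic points of $Q$. Hence $G_w\circ G_{w'}=G_{ww'}$.

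For any $Q$-scheme $P$, refined intersection along the diagonal of $\widetilde Q$ makes the $G_w$ act on $A_*(P\times_Q\widetilde Q)$. This action commutes with proper push-forward and with refined Gysin maps in $P$. Take $P=Z$, and let $\Gamma_w$ be the image of the diagonal of $Z$ under $G_w$. Then composition with $\Gamma_w$ is the action of $G_w$. This gives the group law and (i).

On cycles lying over $Nu$, the correspondence $G_w$ acts through its restriction $G_{w,s}$ to the fibre over $s=(u,\dots,u)$. This is a top dimensional cycle on $\widetilde Q_s\times_Q\widetilde Q_s$, so it can be computed locally in the smooth topology. There it is the class attached to $w$ by Springer's isomorphism between $\Q[S_N]$ and the top homology of the Steinberg variety (\cite{CG}, 3.4). The component lying over the zero matrix spans a one-dimensional ideal, on which $S_N$ acts by the sign character (\cite{CG}, 3.5 and 3.6). Hence $\sum\sgn(w)G_{w,s}$ is supported where the local coordinate kills $E_N/E_0$, that is, where $E_N/E_0\simeq\C_u^{\oplus N}$. This locus is empty, since $E_N$ has rank $r<N$. The same argument applies to homology.
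\end{pf}

\section{Powers of the K\"unneth projectors}
\label{powers}

Let $\pi:Y\to U$ be smooth and projective, and consider $\pi^N:Y^N\to U^N$. The fibre $Y_s$ over a diagonal point $s$ is an $N$-th power, so $S_N$ acts on it.

Fix a sign $\epsilon$. Let $T$ be a smooth projective variety, possibly disconnected. We call a cycle
$$
\Theta\in A^*(T\times(Y^N\times_{U^N}Y^N))
$$
{\it admissible} if $a_N^\epsilon\circ\Theta_s=0$ in $A^*(T\times Y_s\times Y_s)$ for every diagonal point $s$. A class $v\in H^*(T,\C)$ gives an endomorphism $\Theta(v)$ of the local system $\bigoplus_iR^i\pi^N_*\C$. We call an endomorphism of this form admissible too. Admissible endomorphisms form a vector space.

\begin{lemma}
\label{core}
Let $\VV$ be an irreducible summand of rank $r$ of $R^j\pi_*\C$. Let $e_\VV$ be a projector of $\bigoplus_iR^i\pi_*\C$ onto $\VV$ which is zero in degrees $i\ne j$. Put $N=r+1$ and $\epsilon=(-1)^j$. Then $e_\VV^{\boxtimes N}$ is admissible.
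\end{lemma}

\begin{pf}
Take the data of Proposition \ref{laff}. Let $\Lambda\subset S\times B'$ be a general linear section whose codimension is the dimension of the support of $P'$. Shrink it so that it meets this support in a single point $\lambda$. By Bertini's theorem, $\Lambda$ and its preimage $Z\subset\mathcal Z$ are smooth. Let $W$ be the derived direct image of $\C$ under the projective map $Z\to U^N\times\Lambda$. By base change, a shift of $\VV^{\boxtimes N}\boxtimes\C_\lambda$ is a summand of $W$. Lemma \ref{springer} applies to $Z$, with $R=F\times_{S\times B}Q$. The $\Gamma_w$ make $W$ equivariant for the action of $S_N$ on $U^N$.

Choose a perverse cohomology sheaf of $W$ in which this summand occurs. Its isotypic part is $(\VV^{\boxtimes N}[N]\boxtimes\C_\lambda)\otimes J$, where $J$ is a nonzero representation of $S_N$, and $S_N$ permutes the factors of $\VV^{\boxtimes N}$ without signs. We claim that $J$ is trivial. The costalk of $W$ at $(s,\lambda)$, with $s=(u,\dots,u)$, is the homology of the fibre. By Lemma \ref{springer}(ii) it does not contain the sign representation. Since $W$ is the sum of its shifted perverse cohomology sheaves, $\VV_u^{\otimes N}\otimes J$ is an equivariant subquotient of this costalk. But for $N=r+1$ the space $\VV_u^{\otimes N}$ contains every irreducible representation other than the sign. So $\rho\otimes\sgn=\sgn$ for every irreducible $\rho\subset J$, which proves the claim.

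Regard $Y^N$ as a variety over $U^N\times\{\lambda\}$, and put $D=Y^N\times_{U^N\times\Lambda}Z$. Let $T_0$ be the disjoint union of resolutions of the components of a projective closure of $D$. The part of $T_0$ lying over $D$ defines a cycle $\theta\in A_*(T_0\times D)$. We view it as a family $a$ of correspondences from $Y^N$ to $Z$, and also as a family $b$ of correspondences from $Z$ to $Y^N$. Working over $\mathrm{Sym}^NU\times\Lambda$, put
$$
b^\natural=\frac1{N!}\sum_w\sgn(w)^j\;w^{-1}\circ b\circ\Gamma_w,\qquad
\Theta=b^\natural\circ a .
$$
By Lemma \ref{springer}(i), $\Theta$ is a family of correspondences over $U^N$, parametrized by $T=T_0\times T_0$. We have
$$
a_N^\epsilon\circ b^\natural=b^\natural\circ\frac1{N!}\sum_w\sgn(w)\Gamma_w .
$$
Let $\iota:Y_s\to Y^N$ be the inclusion of a diagonal fibre. Then $\Theta_s=\Theta\circ\iota$, and $a\circ\iota$ is supported on the fibre of $Z$ over $(s,\lambda)$. So Lemma \ref{springer}(ii) shows that $\Theta$ is admissible.

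It remains to choose $v$. By the decomposition theorem, the map
$$
H_i^{BM}(D)\longrightarrow\bigoplus_k
\mathrm{Hom}\bigl({}^p\!H^kR\pi^N_*\C,\;{}^p\!H^{k+2\dim Z-i}W\bigr)
$$
is surjective. By \cite{Sa} it is a morphism of mixed Hodge structures, and its target is pure of weight $-i$, with the appropriate Tate twist. So it is surjective on the lowest weight part $W_{-i}H_i^{BM}(D)$. That part is the image of $H_i(T_0)$ \cite{De}. Thus every homogeneous map between the perverse cohomology sheaves is induced by $a(v_1)$ for some $v_1\in H^*(T_0,\C)$. The same holds for $b$.

Choose $m\in J$ and $m^\vee\in J^\vee$ with $m^\vee(m)=1$. Let $a(v_1)$ induce $e_\VV^{\boxtimes N}$ followed by the inclusion given by $m$. Let $b(v_2)$ induce the projection onto $\VV^{\boxtimes N}$ given by $m^\vee$. The geometric action of $w$ on $\VV^{\boxtimes N}\subset R^{jN}\pi^N_*\C$ is $\sgn(w)^j$ times the permutation, and $J$ is trivial. So $b^\natural(v_2)$ and $b(v_2)$ induce the same map. Hence $\Theta(v_1\times v_2)=\pm e_\VV^{\boxtimes N}$.
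\end{pf}

\begin{theorem}
\label{lift}
Assume (B). Let $Y\to U$ be a smooth projective family over a smooth affine connected curve. Let $\epsilon$ be a sign, and let $N$ exceed the total Betti number of a fibre. Then there is an $S_N$-equivariant self-correspondence $c$ of $Y^N$ over $U^N$, of degree $0$, such that

(i) $c_s$ has cohomology class $(e^\epsilon)^{\otimes N}$ for every $s\in U^N$;

(ii) $a_N^\epsilon\circ c_s=0$ modulo rational equivalence for every diagonal point $s$.
\end{theorem}

\begin{pf}
Write $e^\epsilon=\sum e_{\VV_\nu}$ by decomposing each $R^j\pi_*\C$ with $(-1)^j=\epsilon$ into irreducible summands. Expand $(e^\epsilon)^{\boxtimes N}$. In each term some $\VV_\nu$, say of rank $r$, occurs in a set $I$ of $r+1$ positions. Apply Lemma \ref{core} in these positions. In each of the other positions the projector is the restriction of a class on a smooth compactification of $Y\times_UY$, by the theorem of the fixed part \cite{De}. So it comes from a cycle, namely the graph of the open immersion. The exterior product of all these cycles is admissible, because $a_N^\epsilon=a_N^\epsilon a_I^\epsilon$.

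Thus $(e^\epsilon)^{\boxtimes N}=\Theta(v)$ for an admissible $\Theta$ and some $v\in H^*(T,\C)$. Restrict this equality to one fibre. By fact 3), we may replace $v$ by an algebraic class and preserve the equality on that fibre. It then holds on all fibres, since both sides are flat. Let $c$ be the average under $S_N$ of the degree $0$ part of the cycle $\Theta(v)$.
\end{pf}

The point of this theorem is that $c$ is defined away from the diagonal as well. This lets us determine its shape by Voisin's argument \cite{V2}.

Let $X$ be smooth and projective, and let $f:X\to\PP^m$ be a morphism. For a hyperplane $H$ transversal to $f$, write $i:Y_H=f^{-1}(H)\to X$. Let $i_{k*}$ denote push-forward along $i$ in the $k$-th factor of $Y_H^N$.

\begin{proposition}
\label{shape}
Assume (B) and fix a sign $\epsilon$. There exist $N$ and a self-correspondence $\gamma$ of $X^N$ over $(\PP^m)^N$, of degree $0$, with the following property. For every transversal $H$ there is an $S_N$-equivariant self-correspondence $c_H$ of $Y_H^N$, of class $(e^\epsilon)^{\otimes N}$, such that
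$$
a_N^\epsilon\circ c_H=0,\qquad c_H=\gamma_H+\sum_{k=1}^Nd_k\circ i_{k*}.
$$
Here $\gamma_H$ is the restriction of $\gamma$ over $H^N$, and the $d_k$ are correspondences.
\end{proposition}

\begin{pf}
Let $N\ge2$ exceed the total Betti number of $Y_H$, and put $V=H^0(\PP^m,\mathcal O(1))$. Let $\varphi(u)$ be the generic polynomial of degree less than $N$ with values in $V$. Let $K$ be the field generated over $\C$ by its coefficients. The hyperplanes $\varphi(u)$ give a smooth projective family over a neighbourhood $U$ of $0$ in $\mathbb A^1_K$.

Apply Theorem \ref{lift} over $\overline K$, which is isomorphic to $\C$, and average over the Galois conjugates. We get an equivariant correspondence $c$ defined over $K$, of class $(e^\epsilon)^{\otimes N}$, with $a_N^\epsilon\circ c_{(0,\dots,0)}=0$.

By Lagrange interpolation, $(\varphi,u_1,\dots,u_N)\mapsto(\varphi(u_1),\dots,\varphi(u_N),u_1,\dots,u_N)$ identifies the function field of $U^N$ with that of $V^N\times\mathbb A^N$. So on the generic fibre $c$ is the restriction of a cycle on $\mathcal I^N$, where
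$$
\mathcal I=\{(\sigma,x,x')\in V\times X\times X\mid\sigma(f(x))=\sigma(f(x'))=0\}.
$$
The scheme $\mathcal I$ is a vector bundle over $X\times_{\PP^m}X$, and also over its complement in $X\times X$. By the localization sequence, $A_*(\mathcal I^N)$ is spanned by classes of the following kind, indexed by subsets $I\subset\{1,\dots,N\}$. Start with a cycle on
$$
(X\times_{\PP^m}X)^I\times(X\times X)^{I^c}.
$$
Pull it back to the vector bundle in the positions in $I$. In the other positions, multiply it by $V$ and take the refined intersection with the two equations defining $\mathcal I$.

Write $c$ on the generic fibre as a sum of such classes. By fact 4), the same expression gives $c_{(0,\dots,0)}$. Since $\varphi(0)$ is the generic hyperplane, we can specialize further to any transversal $H$. This defines $c_H$. The term with $I^c=\emptyset$ has the form $\gamma_H$. A term with $k\notin I$ is a pullback along $i\times i$ in position $k$, so as a correspondence it factors through $i_{k*}$.
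\end{pf}

\section{Voevodsky's Conjecture in families}
\label{families}

\begin{theorem}
\label{spread}
Assume (B). Let $\mathcal X\to C$ be a surjective morphism from a smooth projective connected variety to a smooth curve, and let $x\in A^*(\mathcal X)$. Suppose that $x\cdot[\mathcal X_0]$ is smash nilpotent for one fibre $\mathcal X_0$, which may be singular. Then $x|_{\mathcal X_t}$ is smash nilpotent on every smooth fibre $\mathcal X_t$ whose motive is finite dimensional.
\end{theorem}

\begin{pf}
Embed $C\times C$ in $\PP^m$ by $\mathcal O(k\cdot0)\boxtimes\mathcal O(k\cdot0)$, with $k$ so large that the sections generate all $3$-jets. Put
$$
X=\mathcal X\times\mathcal X,\qquad\xi=x\times x,\qquad\tau=(t,t),
$$
and let $f:X\to\PP^m$ be the resulting map. By hypothesis, $i_*i^*\xi=\xi\cdot f^*H$ is smash nilpotent. Apply Proposition \ref{shape} with $\epsilon=-$. Let $\gamma_\tau$ be the restriction of $\gamma$ to the fibre $X_\tau^N$ over $(\tau,\dots,\tau)$.

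We first show that $\gamma_\tau$ has class $(e^+)^{\otimes N}$. Take a hyperplane section of $C\times C$ with an ordinary cusp at $\tau$. Take a small ball $\beta$ around $\tau$ over which $X$ is topologically trivial. For a general nearby $H$, the intersection $H\cap\beta$ is the Milnor fibre of the cusp. It contains two loops $l$ and $l'$ with intersection number one. For $v\in H_*(X_\tau)$, the class $l\times v\in H_*(Y_H)$ is killed by $i_*$, because $l$ bounds in $\beta$. So $c_H$ and $\gamma_H$ agree on the classes $\bigotimes_k(l\times v_k)$.

On these classes $\gamma_H$ acts through $\gamma_\tau$ on $\bigotimes_k v_k$, since $\beta^N$ is contractible. The class $(e^-)^{\otimes N}$ of $c_H$ acts through $(e^+)^{\otimes N}$, since $l$ has odd degree. Pairing with the classes $\bigotimes_k(l'\times v'_k)$ proves the assertion.

Now let $H$ be a general hyperplane through $\tau$. It is transversal to $f$, by Bertini's theorem and because $X$ is smooth over $C\times C$ near $\tau$. The cycle $c_H((i^*\xi)^{\times N})$ is symmetric and is killed by the symmetrizer $a_N^-$. So it is zero. Each term $d_k\circ i_{k*}$ takes $(i^*\xi)^{\times N}$ to a smash nilpotent cycle, by fact 1). Hence $\gamma_H((i^*\xi)^{\times N})$ is smash nilpotent. Since $\gamma_H$ is a correspondence over $H^N$, restriction to $X_\tau^N$ shows that $\gamma_\tau(\xi_\tau^{\times N})$ is smash nilpotent.

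The motive of $X_\tau=\mathcal X_t\times\mathcal X_t$ is finite dimensional. Let $p^+$ be a projector onto its even part. By fact 2), $\xi_\tau-p^+\xi_\tau$ is smash nilpotent. So the endomorphism
$$
\gamma_\tau+1-(p^+)^{\otimes N}
$$
takes $\xi_\tau^{\times N}$ to a smash nilpotent cycle. It is the identity on cohomology, so it is invertible by fact 2). Therefore $\xi_\tau^{\times N}=(x|_{\mathcal X_t})^{\times2N}$ is smash nilpotent.
\end{pf}

\begin{corollary}
\label{generic}
Assume (B). Let $K$ be the function field of a complex curve. Let $X$ be the generic fibre of a smooth projective family over this curve whose closed fibres are connected and have finite dimensional motives. Suppose that every finite extension of $K$ is contained in a finite extension $\C(C)$ with the following property: $X_{\C(C)}$ has a smooth projective model $\mathcal X\to C$ with a fibre whose components are smooth and satisfy Conjecture \ref{voev}. Then $X_{\overline K}$ satisfies Conjecture \ref{voev}.
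\end{corollary}

\begin{pf}
A numerically trivial cycle $\alpha$ of codimension $k$ is homologically trivial by fact 3). It is defined over one of the fields $\C(C)$. Extend it to $x\in A^k(\mathcal X)$. Let $\mathcal X_0=\sum m_jD_j$ be the given fibre, and let $\nu:D=\coprod D_j\to\mathcal X$ be the natural map. By the decomposition theorem the sequence
$$
H^{2k}_{\mathcal X_0}(\mathcal X)\longrightarrow H^{2k}(\mathcal X_0)\longrightarrow H^{2k}(\mathcal X_t)
$$
is exact for $t$ near $0$. The first term has weights at least $2k$, and its part of weight $2k$ is the image of $H^{2k-2}(D)$. The second term has weights at most $2k$ \cite{De}. Hence the class of $\nu^*x$ lies in the image of $\nu^*\nu_*$. By fact 3), it equals the class of $\nu^*\nu_*y$ for a cycle $y$.

Replace $x$ by $x-\nu_*y$. Now each $x|_{D_j}$ is homologically trivial, hence smash nilpotent. So $x\cdot[\mathcal X_0]=\sum m_j\nu_*(x|_{D_j})$ is smash nilpotent. By Theorem \ref{spread}, $x|_{\mathcal X_t}$ is smash nilpotent for almost all $t$. One exponent works for uncountably many $t$, so $\alpha$ is smash nilpotent by fact 4).
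\end{pf}

The hypothesis on models holds, in particular, if a single smooth fibre of the family satisfies Conjecture \ref{voev}.

\section{Abelian varieties and hypersurfaces}
\label{examples}

We first apply Proposition \ref{shape} to an embedding.

\begin{lemma}
\label{embedding}
Assume (B). Let $i:Y\to X$ be a smooth hyperplane section of a smooth projective connected variety, and put $\epsilon=(-1)^{\dim Y}$. Suppose that $i_*$ is not injective on $H^{\dim Y}(Y)$. Then there is $N$ such that $a_N^\epsilon\circ y^{\otimes N}=0$ for every morphism $y:M\to M(Y)$ with $i_*\circ y=0$.
\end{lemma}

\begin{pf}
Here $X\times_{\PP^m}X$ is the diagonal. So $\gamma$, which has degree $0$, is a scalar. Applying $c_H$ to the $N$-th power of a nonzero middle class in the kernel of $i_*$ shows that this scalar is $1$. Hence $c_H\circ y^{\otimes N}=y^{\otimes N}$.
\end{pf}

Let $i:Y\to\PP^{n+1}$ be a smooth hypersurface of dimension $n\ge1$ and degree $\delta$, with hyperplane class $h$. Put
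$$
p_Y=\Delta_Y-\frac1\delta\sum_{a=0}^nh^a\times h^{n-a}.
$$
This projector cuts out the primitive motive, whose complement is a sum of Tate motives. We have $i_*\circ p_Y=0$. Since $i^*i_*=\delta h$, also $h\circ p_Y=0$. If $\delta\le2$, then $M(Y)$ is a sum of Tate motives. If $\delta\ge3$, Lemma \ref{embedding} applies to the Veronese embedding and to $y=p_Y$. So under (B) the primitive motive is finite dimensional of parity $(-1)^n$.

We call a polarized abelian variety, a curve or a hypersurface {\it very general} if it lies over the generic point of its moduli or parameter space over $\Q$.

\begin{theorem}
\label{general}
Assume (B). Then Voevodsky's Conjecture holds for

(i) $A_{\overline K}$, where $A$ is an abelian variety over the function field $K$ of a complex curve, with totally degenerate reduction at some place;

(ii) all powers of a very general polarized abelian variety, and all powers of a very general curve;

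(iii) a very general hypersurface of any dimension and degree.
\end{theorem}

\begin{pf}
(i) The hypothesis persists over finite extensions of $K$. By K\"unnemann \cite{Ku2}, after a further finite extension $A$ has a regular projective strictly semistable model near the given place, whose special fibre is stratified by tori. Complete it to a smooth projective model.

Let $D$ be a smooth projective variety stratified by open subsets of affine spaces. By the localization sequence, $A_*(D)\otimes A_*(D)\to A_*(D\times D)$ is surjective. Decomposing the diagonal, we see that every numerically trivial cycle on $D$ is zero. This applies to the components of the special fibre, so Corollary \ref{generic} gives (i).

(ii) In the Satake compactification, choose an irreducible curve through the given point and through a cusp of dimension zero. A finite cover of this curve carries a family with totally degenerate reduction at the cusp \cite{FC}. Its geometric generic fibre is again very general. So it is carried to the given variety by an isomorphism $\overline K\simeq\C$, and (i) applies to all its powers.

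For a curve, argue in the same way with a stable curve all of whose components are rational. The motive of a power of a curve is a summand of a sum of twists of motives of powers of its Jacobian.

(iii) Let the equation be $\sum_\mu a_\mu x^\mu=0$, scaled so that the $a_\mu$ are algebraically independent. Choose integers $w(\mu)$ which induce a regular unimodular triangulation of the Newton simplex (\cite{KKMS}, Ch.~III). Take $t\in\C$ transcendental over the $a_\mu$, and put $b_\mu=a_\mu t^{-w(\mu)}$. There is an algebraically closed subfield $k\simeq\C$ containing the $b_\mu$, with $t\notin k$ and $\C=\overline{k(t)}$. Our hypersurface is the geometric generic fibre of the family
$$
\sum_\mu b_\mu t^{w(\mu)}x^\mu=0
$$
over $k$. Its smooth closed fibres have finite dimensional motives, as we saw above.

Given a finite cover of the $t$-line, choose a point over $0$, with ramification index $e$. After a further cover we may assume that $t=s^e$, where $s$ is a local parameter at that point. Choose a smooth toric variety, projective over the $s$-line, which equals $\PP^{n+1}\times\mathbb G_m$ over $s\ne0$ and whose fan refines the normal fan of the Newton polyhedron of the equation.

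On each torus orbit over $s=0$, the equation becomes a linear combination, with nonzero coefficients, of the monomials at the vertices of a unimodular simplex. So the closure of the family is transversal to these orbits. Each nonempty intersection is the product of a torus and a variety $\{1+z_1+\dots+z_j=0\}\subset\mathbb G_m^j$, hence is open in an affine space. Thus the total space is smooth near $s=0$, and the components of that fibre are smooth and stratified as in (i). Pull this model back to the cover, complete it, and apply Corollary \ref{generic}.
\end{pf}

For special members of these families we can treat a range of cycles.

\begin{lemma}
\label{below}
Assume (B). Let $X$ be smooth projective connected of dimension $n$, and let $L$ be ample. Let $x:M\to M(X)$ be a morphism with $L\circ x=0$, where $M$ is finite dimensional of parity $(-1)^n$. Let $z\in A_d(X)$ with $2d<n$, viewed as a morphism from $M(X)$ to the power $\mathbb L^d$ of the Lefschetz motive. Then $z\circ x$ is smash nilpotent.
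\end{lemma}

\begin{pf}
Since $2d<n$, the group $A_d(X)$ is spanned by smooth subvarieties \cite{KV}. Each of them lies in a smooth $Y\in|kL|$ for all large $k$ \cite{KA}. So it is enough to show that $y=i^*\circ x$ is smash nilpotent for such a $Y$. The middle Betti number of $Y$ tends to infinity with $k$, and $i_*\circ y=kL\circ x=0$. Apply Lemmas \ref{embedding} and \ref{young}.
\end{pf}

For an abelian variety $A$, let $A^k_{(s)}(A)$ be the subspace of $A^k(A)$ on which $[m]^*$ acts by $m^{2k-s}$ for all $m$. These subspaces decompose $A^k(A)$ \cite{Be}.

\begin{theorem}
\label{positive}
Assume (B).

(i) For every abelian variety $A$ and every $s>0$, all cycles in $A^k_{(s)}(A)$ are smash nilpotent.

(ii) On every smooth hypersurface of dimension $n$, all numerically trivial cycles of dimension less than $n/2$ are smash nilpotent. In particular, every smooth hypersurface in $\PP^4$ satisfies Voevodsky's Conjecture.
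\end{theorem}

\begin{pf}
(ii) A numerically trivial cycle $z$ satisfies $z=z\circ p_Y$. Apply Lemma \ref{below} to the primitive motive. When $n=3$ only divisors remain, and numerically trivial divisors are zero.

(i) Put $g=\dim A$ and $d=g-k$. A cycle $\alpha\in A^k_{(s)}(A)$, viewed as a morphism $M(A)\to\mathbb L^d$, factors through the canonical Chow--K\"unneth component of degree $2d+s$. Let $L$ be symmetric and ample. By K\"unnemann \cite{Ku1}, this component is a sum of motives $L^jP^m$, with $m=2d+s-2j\le g$. Here $P^m\subset M(A)$ is finite dimensional of parity $(-1)^m$ and is killed by $L^{g-m+1}$. So we must show that $z=\alpha\cdot L^j\in A_{d-j}(A)$ is smash nilpotent on $P^m$. We may assume $j\le d$.

Put $b=g-m$ and $X=A\times\PP^b$, and let $h$ be the hyperplane class of $\PP^b$. Define
$$
x=\sum_{a=0}^b(-L)^ah^{b-a}\circ\mathrm{pr}_A^*\;:\;P^m\otimes\mathbb L^b\longrightarrow M(X).
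$$
Then $(L+h)\circ x=0$, because $h^{b+1}=0$ and $L^{b+1}$ kills $P^m$. We have $\dim X=m+2b$, which has the parity of $m$. The cycle $z\times\PP^b$ has dimension $d-j+b$, which is less than half of $\dim X$ because $s>0$. By Lemma \ref{below}, $(z\times\PP^b)\circ x$ is smash nilpotent. This morphism is a Tate twist of the restriction of $z$ to $P^m$.
\end{pf}

\begin{remark}
{\rm Beauville \cite{Be} conjectured that $A^k_{(s)}(A)=0$ for $s<0$ and that $A^k_{(0)}(A)$ injects into cohomology. These are conditions (II) and (IV) of Murre's Conjecture, as stated in \cite{GP}, for the canonical decomposition of $M(A)$. Theorem \ref{positive} shows that, under (B), these two conditions for $A$ alone imply Voevodsky's Conjecture for $A$. For a very general $A$ they are not needed, by Theorem \ref{general}. Our method leaves open the case $s\le0$ for abelian varieties with no suitable degeneration, such as those defined over number fields.}
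\end{remark}

\begin{small}
\begin{thebibliography}{KKMS}

\bibitem[An]{An} Y. Andr\'e, {\it Une introduction aux motifs}, Panoramas et Synth\`eses 17, SMF, 2004.

\bibitem[Ay]{Ay} J. Ayoub, The motivic vanishing cycles and the conservation conjecture, in {\it Algebraic cycles and motives}, vol.~1, LMS Lecture Notes 343, 2007.

\bibitem[Be]{Be} A. Beauville, Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne, Math. Ann. 273 (1986).

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).

\bibitem[CG]{CG} N. Chriss, V. Ginzburg, {\it Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[CH]{CH} A. Corti, M. Hanamura, Motivic decomposition and intersection Chow groups I, Duke Math. J. 103 (2000).

\bibitem[De]{De} P. Deligne, Th\'eorie de Hodge II, III, Publ. Math. IH\'ES 40 (1971), 44 (1974).

\bibitem[FC]{FC} G. Faltings, C.-L. Chai, {\it Degeneration of abelian varieties}, Springer, 1990.

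\bibitem[FGV]{FGV} E. Frenkel, D. Gaitsgory, K. Vilonen, On the geometric Langlands conjecture, J. Amer. Math. Soc. 15 (2002).

\bibitem[Fu]{Fu} W. Fulton, {\it Intersection theory}, Springer, 1984.

\bibitem[GP]{GP} V. Guletski\u\i, C. Pedrini, Finite dimensional motives and the Conjectures of Beilinson and Murre, K-Theory 30 (2003); arXiv:math/0303170.

\bibitem[Ja]{Ja} U. Jannsen, Motives, numerical equivalence, and semi-simplicity, Invent. Math. 107 (1992).

\bibitem[KS]{KS} B. Kahn, R. Sebastian, Smash-nilpotent cycles on abelian 3-folds, Math. Res. Lett. 16 (2009).

\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, {\it Toroidal embeddings I}, Lecture Notes in Math. 339, 1973.

\bibitem[Ki]{Ki} S.-I. Kimura, Chow groups are finite dimensional, in some sense, Math. Ann. 331 (2005).

\bibitem[Kl]{Kl} S. Kleiman, The standard conjectures, in {\it Motives}, Proc. Sympos. Pure Math. 55, Part 1, 1994.

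\bibitem[KA]{KA} S. Kleiman, A. Altman, Bertini theorems for hypersurface sections containing a subscheme, Comm. Algebra 7 (1979).

\bibitem[KV]{KV} J. Koll\'ar, C. Voisin, Flat pushforwards of Chern classes and the smoothability of cycles below the middle dimension, Ann. of Math. 200 (2024).

\bibitem[Ku1]{Ku1} K. K\"unnemann, A Lefschetz decomposition for Chow motives of abelian schemes, Invent. Math. 113 (1993).

\bibitem[Ku2]{Ku2} K. K\"unnemann, Projective regular models for abelian varieties, semistable reduction, and the height pairing, Duke Math. J. 95 (1998).

\bibitem[Laf]{Laf} L. Lafforgue, Chtoucas de Drinfeld et correspondance de Langlands, Invent. Math. 147 (2002).

\bibitem[La1]{La1} G. Laumon, Correspondance de Langlands g\'eom\'etrique pour les corps de fonctions, Duke Math. J. 54 (1987).

\bibitem[La2]{La2} G. Laumon, Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil, Publ. Math. IH\'ES 65 (1987).

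\bibitem[MW]{MW} C. M{\oe}glin, J.-L. Waldspurger, {\it Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem[Sa]{Sa} M. Saito, Mixed Hodge modules, Publ. RIMS 26 (1990).

\bibitem[Se]{Se} R. Sebastian, Smash nilpotent cycles on varieties dominated by products of curves, Compos. Math. 149 (2013).

\bibitem[Voe]{Voe} V. Voevodsky, A nilpotence theorem for cycles algebraically equivalent to zero, Int. Math. Res. Not. (1995).

\bibitem[V1]{V1} C. Voisin, Remarks on zero-cycles of self-products of varieties, in {\it Moduli of vector bundles}, Lecture Notes in Pure and Appl. Math. 179, 1996.

\bibitem[V2]{V2} C. Voisin, The generalized Hodge and Bloch conjectures are equivalent for general complete intersections, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[V3]{V3} C. Voisin, {\it Chow rings, decomposition of the diagonal, and the topology of families}, Ann. of Math. Studies 187, 2014.

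\end{thebibliography}
\end{small}

\end{document}
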